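# Projective cogeneration over commutative noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projectives cogenerate for a ring if its unbounded derived category can be built from projective modules using triangles and products. This property is now known to fail for finite-dimensional algebras and for two-sided noetherian rings. We show that it holds for every commutative noetherian ring, with no restriction on Krull dimension or cardinality, and that one free module of countable rank suffices. We also bound the first degree in which a nonzero module has nonzero Ext into this free module. For module-finite algebras, cogeneration by projective and by flat modules are shown to be equivalent. Applications to cosupport and to flat families of finite-dimensional algebras are given.

## 1. Introduction

Let $\Lambda$ be a ring and let $\mathsf D(\Lambda)$ be its unbounded derived category. A full triangulated subcategory of $\mathsf D(\Lambda)$ is *colocalizing* if it is closed under products. Write $\operatorname{Coloc}(\mathcal S)$ for the smallest colocalizing subcategory containing a class $\mathcal S$. We say that $\mathcal S$ *cogenerates* if $\operatorname{Coloc}(\mathcal S)=\mathsf D(\Lambda)$. In that case a complex with no nonzero maps to shifts of objects of $\mathcal S$ is zero.

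Injective modules always cogenerate. Whether projective modules do is a strong form of the homological conjectures, going back to Keller. For a finite-dimensional algebra, Rickard showed that it implies the finitistic dimension conjecture [14, Proposition 5.2]. The answer is now known to be negative for finite-dimensional algebras [12], for proper dg algebras [8] and for two-sided noetherian rings [16]. This paper deals with the commutative noetherian case.

Let $R$ be a commutative noetherian ring. Rickard proved the dual statement, that injectives generate $\mathsf D(R)$ [14]. It follows from Neeman's classification of colocalizing subcategories [11] that flat modules cogenerate. When $R$ has finite Krull dimension, flat modules have finite projective dimension by a theorem of Jensen and Raynaud–Gruson [13]. So in that case projectives cogenerate too, provided free modules of arbitrarily large rank are allowed. Nakamura proved that $R$ alone cogenerates when $R$ is an affine algebra over a field [9]. However, $R$ alone does not cogenerate when it is complete local of positive dimension; see Thompson [18] for further computations.

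These arguments do not reach rings of infinite Krull dimension. Sather-Wagstaff and Totushek [15] exhibit a noetherian domain all of whose localizations at primes have infinite projective dimension. We have not found the general case treated in the literature. It is settled by our first result.

**Theorem 1.** *Let $R$ be a commutative noetherian ring. Then the free module $R^{(\mathbb N)}$ cogenerates $\mathsf D(R)$. In particular, projectives cogenerate for $R$.*

Thus every nonzero module has some nonzero Ext group with values in $R^{(\mathbb N)}$. The next result says where to find one.

**Theorem 2.** *Let $R$ be a commutative noetherian ring, let $X$ be any $R$-module and let $\mathfrak m$ be a maximal ideal of height $d$ with $X_{\mathfrak m}\neq0$. Then*
$$\operatorname{Ext}^i_R(X,R^{(\mathbb N)})\neq0\quad\text{for some } i\le 2d.$$
*If $R_{\mathfrak m}$ is Cohen–Macaulay, this holds for some $i\le d$.*

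The second bound is attained by $X=R/\mathfrak m$. We do not know whether the first bound can be lowered to $d$.

In view of [12], Theorem 1 cannot extend to all module-finite algebras. The following part of it does extend.

**Theorem 3.** *Let $\Lambda$ be a module-finite algebra over a commutative noetherian ring. Then $\operatorname{Coloc}(\Lambda^{(\mathbb N)})$ contains every flat $\Lambda$-module. Hence $\Lambda^{(\mathbb N)}$ cogenerates if and only if projectives cogenerate, if and only if flat modules cogenerate.*

These results are modest in scope, and their proofs use only standard tools. The point is to avoid resolving flat modules by projective ones. The colocalization of $R$ at a single maximal ideal is a bounded complex of countably generated free modules. It is also a complex over the completion, and there local duality identifies it with the Matlis dual of a dualizing complex. Every prime below the maximal ideal can be recovered from that dual.

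We give two applications. Theorem 5.1 computes the cosupport of a countable direct sum of copies of a finitely generated module. Theorem 6.1 shows that, in a flat family of finite-dimensional algebras, projective cogeneration can be checked on the fibres.

### Organization of this paper

Section 2 collects known facts about colocalizing subcategories. Section 3 contains the main construction, and Theorems 1, 2 and 3 are proved in Section 4. The applications are in Sections 5 and 6.

### Setting, conventions and notation

Throughout, $R$ is a commutative noetherian ring and $\Lambda$ is an $R$-algebra that is finitely generated as an $R$-module. Modules are left modules unless stated otherwise. We write $M^{(\mathbb N)}$ for the direct sum of countably many copies of $M$.

For a prime $\mathfrak p$ of $R$, the residue field is $\kappa(\mathfrak p)$, the injective hull of $R/\mathfrak p$ is $E_R(\mathfrak p)$, and the completion of $R_{\mathfrak p}$ is $\widehat R_{\mathfrak p}$. By Matlis's theorem, $\widehat R_{\mathfrak p}=\operatorname{End}_R(E_R(\mathfrak p))$. Complexes are graded cohomologically, with $H_i=H^{-i}$. The symbols $\operatorname{Hom}$ and $\otimes$ are underived.

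## 2. Colocalizing subcategories

Nothing in this section is new. A colocalizing subcategory is closed under retracts, by the Eilenberg swindle. We use the following two results.

**Proposition 2.1** (Neeman [10]). *Let $S$ be a commutative noetherian ring. The residue fields $\kappa(\mathfrak q)$ generate $\mathsf D(S)$ as a localizing subcategory. In particular, every nonzero $X\in\mathsf D(S)$ has $\kappa(\mathfrak q)\otimes^{\mathbf L}_SX\neq0$ for some $\mathfrak q$.*

**Proposition 2.2** (see [14, 17]). *For any ring $A$, an injective cogenerator of the category of $A$-modules cogenerates $\mathsf D(A)$.*

The next lemma lets us work over a larger base ring while remaining in $\mathsf D(\Lambda)$.

**Lemma 2.3.** *Let $S$ be a commutative $R$-algebra and let $\mathsf C\subset\mathsf D(\Lambda)$ be colocalizing. Let $Z$ be a complex of $S\otimes_R\Lambda$-modules whose restriction to $\Lambda$ lies in $\mathsf C$. Then $\operatorname{RHom}_S(Y,Z)\in\mathsf C$ for every $Y\in\mathsf D(S)$.*

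*Proof.* Computing with K-projective resolutions of $Y$ gives an exact contravariant functor from $\mathsf D(S)$ to $\mathsf D(\Lambda)$ that turns sums into products. The complexes which it sends into $\mathsf C$ form a localizing subcategory containing $S$. This subcategory is all of $\mathsf D(S)$. ∎

We will also use the following evaluation isomorphism. Let $S$ be a commutative $R$-algebra, $J$ an $S$-module, $E$ an injective $S$-module and $M$ a finitely generated $R$-module. Then
$$\operatorname{Hom}_S(J,E)\otimes_RM\;\cong\;\operatorname{Hom}_S(\operatorname{Hom}_R(M,J),E).\tag{2.1}$$
Indeed, both sides are right exact in $M$ and they agree for $M=R$. The isomorphism is natural in $M$, so it is $\Lambda$-linear when $M$ is a $\Lambda$-module.

## 3. Colocalization at a maximal ideal

For an ideal $\mathfrak a=(x_1,\dots,x_n)$ of $R$, let
$$K(\mathfrak a)=\bigotimes_{i=1}^n\big(R\to R[1/x_i]\big)$$
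be the stable Koszul complex, in degrees $0,\dots,n$. The map $K(\mathfrak a)\otimes_RM\to M$ is the colocalization of $M$ with respect to the $\mathfrak a$-power torsion modules; see Dwyer and Greenlees [2]. We need two descriptions of it. The first is the telescope construction of Greenlees and May [4].

**Lemma 3.1.** *The complex $K(\mathfrak a)$ is quasi-isomorphic to a complex of countably generated free modules concentrated in degrees $0,\dots,n$. Consequently $K(\mathfrak a)\otimes_RM\in\operatorname{Coloc}(M^{(\mathbb N)})$ for every $\Lambda$-module $M$.*

*Proof.* For $x\in R$, consider the complex in degrees $0$ and $1$
$$R\oplus R[t]\longrightarrow R[t],\qquad (r,f)\mapsto r+(1-xt)f.$$
It maps onto $R\to R[1/x]$ by $(r,f)\mapsto r$ and $t\mapsto 1/x$. The kernel is the acyclic complex $R[t]\to(1-xt)R[t]$.

All of these are bounded complexes of flat modules. So we may tensor the quasi-isomorphisms for $x_1,\dots,x_n$ together, and then tensor with $M$. The result is a bounded complex whose terms are retracts of $M^{(\mathbb N)}$. ∎

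Now fix a maximal ideal $\mathfrak m$ of $R$, of height $d$. Put $S=\widehat R_{\mathfrak m}$ and let $E$ be the injective hull over $S$ of its residue field. Being complete, $S$ has a normalized dualizing complex $D$. We may take
$$D^{-i}=\bigoplus_{\dim S/\mathfrak q=i}E_S(\mathfrak q),\qquad 0\le i\le d.$$
The cohomology of $D$ is finitely generated, and $D_{\mathfrak q}\not\simeq0$ for every prime $\mathfrak q$. Local duality gives
$$K(\mathfrak m)\otimes_RS\simeq\operatorname{Hom}_S(D,E)\quad\text{in }\mathsf D(S).\tag{3.1}$$
For these facts see [7, Chapter V].

**Lemma 3.2.** *For every finitely generated $\Lambda$-module $M$ there is an isomorphism in $\mathsf D(\Lambda)$*
$$K(\mathfrak m)\otimes_RM\simeq\operatorname{Hom}_S(\operatorname{Hom}_R(M,D),E).$$

*Proof.* The cohomology of $K(\mathfrak m)\otimes_RM$ is $\mathfrak m$-power torsion, and $S$ is flat over $R$. Hence
$$K(\mathfrak m)\otimes_RM\to K(\mathfrak m)\otimes_RS\otimes_RM$$
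is a quasi-isomorphism. Both sides of (3.1) are bounded complexes of flat $R$-modules, so (3.1) remains an isomorphism after tensoring with $M$. Now apply (2.1). ∎

The right-hand side is a complex of $S\otimes_R\Lambda$-modules, so Lemma 2.3 applies to it. We use this to isolate one summand of $D$ at a time.

**Lemma 3.3.** *Let $M$ be a finitely generated $\Lambda$-module and let $\mathfrak q$ be a prime of $S$. Then*
$$\operatorname{Hom}_S(E_S(\mathfrak q),E)\otimes_RM\in\operatorname{Coloc}(M^{(\mathbb N)}).$$

*Proof.* Let $Y=K(\mathfrak q)\otimes_SS_{\mathfrak q}$, where $K(\mathfrak q)$ is formed over $S$. This is a bounded complex of flat $S$-modules. By Lemmas 3.1, 3.2 and 2.3, the category $\operatorname{Coloc}(M^{(\mathbb N)})$ contains
$$\operatorname{RHom}_S\big(Y,\operatorname{Hom}_S(\operatorname{Hom}_R(M,D),E)\big)\simeq\operatorname{Hom}_S\big(Y\otimes_S\operatorname{Hom}_R(M,D),E\big).$$

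Since $M$ is finitely generated, each term of $\operatorname{Hom}_R(M,D)$ is a direct sum of modules $N_{\mathfrak r}=\operatorname{Hom}_R(M,E_S(\mathfrak r))$. The module $N_{\mathfrak r}$ is $\mathfrak r$-power torsion, and the elements of $S\setminus\mathfrak r$ act bijectively on it. There are three cases.

- If $\mathfrak r\not\subset\mathfrak q$, then $(N_{\mathfrak r})_{\mathfrak q}=0$.
- If $\mathfrak r\subsetneq\mathfrak q$, then one of the chosen generators of $\mathfrak q$ acts bijectively on $N_{\mathfrak r}$, so $Y\otimes_SN_{\mathfrak r}$ is acyclic.
- If $\mathfrak r=\mathfrak q$, then $Y\otimes_SN_{\mathfrak q}=N_{\mathfrak q}$.

The complex $D$ is bounded and $E_S(\mathfrak q)$ occurs in it exactly once. Therefore $Y\otimes_S\operatorname{Hom}_R(M,D)$ is quasi-isomorphic to a shift of $N_{\mathfrak q}$, compatibly with the right action of $\Lambda$. So $\operatorname{Hom}_S(N_{\mathfrak q},E)$ lies in $\operatorname{Coloc}(M^{(\mathbb N)})$. By (2.1) this is the required module. ∎

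**Proposition 3.4.** *Let $M$ be a finitely generated $\Lambda$-module. For every prime $\mathfrak p$ of $R$,*
$$\widehat R_{\mathfrak p}\otimes_RM\in\operatorname{Coloc}(M^{(\mathbb N)}).$$

*Proof.* Choose a maximal ideal $\mathfrak m\supset\mathfrak p$ and keep the notation above. The map $R_{\mathfrak m}\to S$ is faithfully flat, so some prime $\mathfrak q$ of $S$ lies over $\mathfrak p$. By Lemma 3.3 it suffices to show that $\widehat R_{\mathfrak p}$ is an $R$-linear retract of $T=\operatorname{Hom}_S(E_S(\mathfrak q),E)$.

The $S_{\mathfrak q}$-module $E'=\operatorname{Hom}_S(S_{\mathfrak q},E)$ is injective, and
$$\operatorname{Hom}_{S_{\mathfrak q}}(\kappa(\mathfrak q),E')=\operatorname{Hom}_S(\kappa(\mathfrak q),E)\neq0.$$
So $E_S(\mathfrak q)$ is a retract of $E'$. It follows that $\widehat S_{\mathfrak q}=\operatorname{End}(E_S(\mathfrak q))$ is a retract of $\operatorname{Hom}_{S_{\mathfrak q}}(E_S(\mathfrak q),E')=T$.

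The flat local map $R_{\mathfrak p}\to S_{\mathfrak q}$ induces a faithfully flat map $\widehat R_{\mathfrak p}\to\widehat S_{\mathfrak q}$. This is a pure monomorphism of $\widehat R_{\mathfrak p}$-modules. It splits, because $\widehat R_{\mathfrak p}$ is a Matlis dual and therefore pure-injective. ∎

## 4. Proofs of Theorems 1, 2 and 3

Fix an injective cogenerator $C$ of the category of $R$-modules.

*Proof of Theorem 1.* Let $\mathsf C=\operatorname{Coloc}(R^{(\mathbb N)})$ and let $\mathfrak p$ be a prime. By Proposition 3.4 and Lemma 2.3, $\mathsf C$ contains $\operatorname{RHom}_R(\kappa(\mathfrak p),\widehat R_{\mathfrak p})$. This is a complex of $\kappa(\mathfrak p)$-vector spaces, and it is nonzero because $\widehat R_{\mathfrak p}$ has finite depth. Hence $\kappa(\mathfrak p)\in\mathsf C$.

Every $\kappa(\mathfrak p)$-vector space is a retract of a product of copies of $\kappa(\mathfrak p)$. In particular, $\operatorname{Hom}_R(\kappa(\mathfrak p),C)\in\mathsf C$. The complexes $Y$ with $\operatorname{Hom}_R(Y,C)\in\mathsf C$ form a localizing subcategory, and we have shown that it contains all residue fields. By Proposition 2.1 it contains $R$. Thus $C\in\mathsf C$, and Proposition 2.2 completes the proof. ∎

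*Proof of Theorem 2.* Use the notation $S$, $D$, $E$ of Section 3. Put $X_S=S\otimes_RX$, which is nonzero by faithful flatness over $R_{\mathfrak m}$.

Suppose that $\operatorname{Ext}^i_R(X,R^{(\mathbb N)})=0$ for all $i\le j$. The free complex of Lemma 3.1 lies in non-negative degrees, so $H^i\operatorname{RHom}_R(X,K(\mathfrak m))=0$ for $i\le j$. By Lemma 3.2 and adjunction,
$$H^i\operatorname{RHom}_R(X,K(\mathfrak m))\cong\operatorname{Hom}_S\big(H_i(X_S\otimes^{\mathbf L}_SD),E\big).$$
It therefore suffices to show that $X_S\otimes^{\mathbf L}_SD$ has nonzero homology in some degree at most $2d$, or at most $d$ in the Cohen–Macaulay case.

By Proposition 2.1, choose a prime $\mathfrak q$ of $S$ whose residue field $\kappa$ satisfies $\kappa\otimes^{\mathbf L}_SX_S\neq0$. Let $L$ be the Koszul complex on a system of parameters of $S_{\mathfrak q}$. It has length at most $d$. The complex $L\otimes_SX_S$ is not acyclic, since its derived tensor product with $\kappa$ is nonzero. Its homology is killed by a power of $\mathfrak q$.

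Let $w\le d$ be the lowest degree in which this homology is nonzero. By Nakayama's lemma for a nilpotent ideal,
$$H_w(\kappa\otimes^{\mathbf L}L\otimes X_S)=\kappa\otimes H_w(L\otimes X_S)\neq0.$$
The complex $\kappa\otimes L$ has zero differential and lies in non-negative homological degrees. Hence $H_a(\kappa\otimes^{\mathbf L}X_S)\neq0$ for some $a\le d$.

The lowest nonzero homology module of $D_{\mathfrak q}$ is finitely generated and lies in a degree $b\le d$. So $H_b(\kappa\otimes^{\mathbf L}D)\neq0$. The Künneth formula over $\kappa$ now gives
$$H_{a+b}(\kappa\otimes^{\mathbf L}X_S\otimes^{\mathbf L}D)\neq0.$$
Thus $X_S\otimes^{\mathbf L}D$ has nonzero homology in a degree at most $a+b\le2d$.

If $R_{\mathfrak m}$ is Cohen–Macaulay, then $D\simeq\omega[d]$, where $\omega$ is a finitely generated $S$-module with full support. In this case $H_d(X_S\otimes^{\mathbf L}D)=X_S\otimes_S\omega$. This module is nonzero by a theorem of Gruson (see [19]), whose short proof we recall.

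Suppose $X_S\otimes\omega=0$. Since $X_S\neq0$, we can choose an ideal $\mathfrak r$ maximal subject to $X_S\otimes S/\mathfrak r\neq0$. A prime filtration of $S/\mathfrak r$ shows that $\mathfrak r$ is prime. The module $\omega/\mathfrak r\omega$ has positive rank over $S/\mathfrak r$, so it maps onto a nonzero ideal $\mathfrak b/\mathfrak r$. Then $X_S\otimes\mathfrak b/\mathfrak r=0$, and $X_S\otimes S/\mathfrak b=0$ by maximality. Hence $X_S\otimes S/\mathfrak r=0$, a contradiction. ∎

*Proof of Theorem 3.* Let $\mathsf C=\operatorname{Coloc}(\Lambda^{(\mathbb N)})$ and write $(-)^+=\operatorname{Hom}_R(-,C)$. The first two steps follow Enochs's description of flat cotorsion modules [3].

First, $E_R(\mathfrak p)^+\otimes_R\Lambda\in\mathsf C$ for every prime $\mathfrak p$. Indeed, the injective $R_{\mathfrak p}$-module $\operatorname{Hom}_R(R_{\mathfrak p},C)$ is a retract of a product of copies of $E_R(\mathfrak p)$. Applying $\operatorname{Hom}_{R_{\mathfrak p}}(E_R(\mathfrak p),-)$ shows that $E_R(\mathfrak p)^+$ is a retract of a product of copies of $\widehat R_{\mathfrak p}$. Tensoring with $\Lambda$ preserves products, so the claim follows from Proposition 3.4.

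Second, $J^+\in\mathsf C$ for every injective right $\Lambda$-module $J$. If $I$ is the injective hull of $J$ over $R$, then $J$ is a retract of $\operatorname{Hom}_R(\Lambda,I)$. The latter is a direct sum of modules $\operatorname{Hom}_R(\Lambda,E_R(\mathfrak p))$. By (2.1), $J^+$ is a retract of a product of the modules in the first step.

Finally, let $G$ be flat. Then $G^+$ is injective, so $G^{++}\in\mathsf C$. The module $G^{++}$ is flat because $\Lambda$ is noetherian. The map $G\to G^{++}$ is a pure monomorphism, so its cokernel is flat as well. Iterating gives an exact sequence
$$0\to G\to P^0\to P^1\to\cdots$$
with every $P^i$ in $\mathsf C$. The complex $P^\bullet$ is the limit of the degreewise surjective tower of its bounded quotients $P^0\to\dots\to P^n$. It is therefore their homotopy limit, and so it lies in $\mathsf C$. ∎

**Remark 4.1.** Neither hypothesis in Theorem 1 can be dropped. For commutativity see [12, 16]. For the noetherian condition, let $A=k[x_1,x_2,\dots]$, with $k$ a field. The variables annihilate $k$ and form a regular sequence on every nonzero free $A$-module $F$. So $\operatorname{Ext}^i_A(k,F)=0$ for all $i$, and projectives do not cogenerate.

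## 5. Application: the cosupport of a countable direct sum

Following Benson, Iyengar and Krause [1], the *cosupport* of a complex $Z$ is
$$\operatorname{cosupp}Z=\{\mathfrak p\mid\operatorname{RHom}_R(\kappa(\mathfrak p),Z)\neq0\}.$$
The cosupport of a finitely generated module is delicate, and it need not be closed [18]. After passing to a countable direct sum the answer is uniform.

**Theorem 5.1.** *For every finitely generated $R$-module $M$,*
$$\operatorname{cosupp}M^{(\mathbb N)}=\operatorname{Supp}M.$$

*Proof.* If $\mathfrak p\notin\operatorname{Supp}M$, then some element of $R$ annihilates $M$ and acts bijectively on $\kappa(\mathfrak p)$. Hence $\operatorname{RHom}_R(\kappa(\mathfrak p),M^{(\mathbb N)})=0$.

If $\mathfrak p\in\operatorname{Supp}M$, then $\widehat R_{\mathfrak p}\otimes_RM$ is a nonzero finitely generated $\widehat R_{\mathfrak p}$-module. It has finite depth, so $\operatorname{RHom}_R(\kappa(\mathfrak p),-)$ does not vanish on it. The kernel of this functor is colocalizing. By Proposition 3.4, that kernel cannot contain $M^{(\mathbb N)}$. ∎

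**Example 5.2.** If $(R,\mathfrak m)$ is complete local, then $R$ has cosupport $\{\mathfrak m\}$ [18]. So when $\dim R>0$, no free module of finite rank cogenerates, and the rank in Theorem 1 is the smallest possible.

**Example 5.3.** Let $R$ be Nagata's regular domain of infinite Krull dimension, with maximal ideals of heights $d_1,d_2,\dots$ and field of fractions $Q$. If the ground field has cardinality at least $\aleph_\omega$, then $Q$ has infinite projective dimension [15]. Nevertheless, Theorem 2 gives
$$\operatorname{Ext}^i_R(Q,R^{(\mathbb N)})\neq0\quad\text{for some }i\le\min_nd_n.$$
Questions 2.8 and 2.9 of [15] concern $\operatorname{Ext}^i_R(Q,R)$, and our argument does not answer them.

## 6. Application: families of finite-dimensional algebras

Write $\Lambda(\mathfrak p)=\kappa(\mathfrak p)\otimes_R\Lambda$ for the fibre of $\Lambda$ at $\mathfrak p$.

**Theorem 6.1.** *Suppose that $\Lambda$ is projective as an $R$-module. Then projectives cogenerate for $\Lambda$ if and only if they cogenerate for every fibre $\Lambda(\mathfrak p)$.*

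*Proof.* Every projective $\Lambda(\mathfrak p)$-module is a retract of a product of copies of $\Lambda(\mathfrak p)$. So the condition on the fibre says that $\Lambda(\mathfrak p)$ cogenerates its own derived category.

Since $\Lambda$ is flat over $R$, a K-injective complex over $\Lambda$ is K-injective over $R$. We therefore have exact, product-preserving functors
$$\rho_{\mathfrak p}=\operatorname{RHom}_R(\kappa(\mathfrak p),-)\colon\mathsf D(\Lambda)\to\mathsf D(\Lambda(\mathfrak p)).$$

Suppose the condition holds on every fibre, and let $\mathsf C=\operatorname{Coloc}(\Lambda^{(\mathbb N)})$. The functor $\Lambda\otimes_R-$ is exact and preserves products. By Theorem 1 it sends all of $\mathsf D(R)$ into $\mathsf C$, so in particular $\Lambda(\mathfrak p)\in\mathsf C$. Hence $\mathsf C$ contains the restriction of every complex over $\Lambda(\mathfrak p)$.

Given $Z\in\mathsf D(\Lambda)$, it follows that $\operatorname{RHom}_R(Y,Z)\in\mathsf C$ for each $Y=\kappa(\mathfrak p)$. By Proposition 2.1 the same holds for $Y=R$. Thus $Z\in\mathsf C$.

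Conversely, suppose that projectives cogenerate for $\Lambda$. For a free $R$-module $F$,
$$\rho_{\mathfrak p}(\Lambda\otimes_RF)\simeq\Lambda\otimes_R\operatorname{RHom}_R(\kappa(\mathfrak p),F).$$
This is a product of shifts of free $\Lambda(\mathfrak p)$-modules. So the whole image of $\rho_{\mathfrak p}$ lies in $\operatorname{Coloc}(\Lambda(\mathfrak p))$. That image contains
$$\rho_{\mathfrak p}\big(\operatorname{Hom}_R(\Lambda,E_R(\mathfrak p))\big)=\operatorname{Hom}_{\kappa(\mathfrak p)}(\Lambda(\mathfrak p),\kappa(\mathfrak p)),$$
which is an injective cogenerator. Now apply Proposition 2.2. ∎

**Example 6.2.** A finite-dimensional self-injective algebra is an injective cogenerator over itself. Hence projectives cogenerate for the group ring $RG$ of any finite group $G$ over any commutative noetherian ring $R$. The same holds for every Azumaya algebra over $R$.
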